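\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mad}{{\sf mad}}
\newcommand{\kw}{{\sf w}}
\newcommand{\fpt}[1]{2^{\Oh(#1)}\cdot n^{\Oh(1)}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{Longest Cycle above the Kopylov--Woodall Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems of Dirac and Kopylov, the latter conjectured by Woodall, determine the least circumference $\kw(n,m,\delta)$ of a $2$-connected graph with $n$ vertices, at least $m$ edges and minimum degree at least $\delta$. We decide in time $\fpt{k}$ whether a $2$-connected graph has a cycle of length at least $\kw(n,m,\delta)+k$, even when the numbers of vertices and edges are taken from the best subgraph. This replaces the maximum average degree in a theorem of Fomin, Golovach, Sagunov and Simonov by the optimal guarantee. The minimum degree may also be taken from a subgraph, provided that the subgraph or the whole graph is $3$-connected. Without this proviso the problem is NP-complete for $k=1$.
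\end{abstract}

\section{Introduction}

How long a cycle is forced by the order, the size and the minimum degree of a graph? For $2$-connected graphs the exact answer is known. Put
\[
h(n,\ell,a)=\binom{\ell-a}{2}+a(n-\ell+a).
\]
For $n\ge3$ and $d\ge 2$, let $\kw(n,m,d)$ be the largest integer $\ell\le n$ such that $m>h(n,\ell,a)$ for all integers $a$ with $d\le a<\ell/2$.

\begin{theorem}[Dirac~\cite{Dirac}, Kopylov~\cite{Kopylov}]\label{thm:KW}
A $2$-connected graph with $n$ vertices, at least $m$ edges and minimum degree at least $d$ has a cycle of length at least $\kw(n,m,d)$.
\end{theorem}

The condition on $\ell$ is void for $\ell\le 2d$, and this gives Dirac's bound $\min\{n,2d\}$. The rest was conjectured by Woodall~\cite{Woodall}. Kopylov proved it for $d=2$ and noted that his proof extends to all $d$; see~\cite{MaNing,NingPeng}. The bound is best possible. Indeed, take a clique of size $\ell-a$ and join $n-\ell+a$ new vertices to the same $a$ vertices of the clique. This graph is $2$-connected and has $h(n,\ell,a)$ edges, minimum degree $a$ and circumference $\ell-1$. In particular, $\kw(n,m,2)$ is at least the bound $2m/(n-1)$ of Erd\H{o}s and Gallai~\cite{EG}.

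Fomin, Golovach, Sagunov and Simonov~\cite{FGSS-EG} showed how to decide in time $\fpt{k}$ whether a $2$-connected graph $G$ has a cycle of length at least $\mad(G)+k$. Here $\mad(G)$ is the largest average degree of a subgraph of $G$. We obtain the same running time above the exact bound, again maximized over subgraphs.

Write $|H|$ and $\|H\|$ for the numbers of vertices and edges of $H$. A subgraph or vertex set of $G$ is \emph{inseparable} if no two of its vertices can be separated in $G$ by deleting at most two other vertices. Every $3$-connected subgraph is inseparable, and so is every subgraph of a $3$-connected graph. A subgraph $F$ is \emph{admissible} if $F=G$ or $F$ is inseparable. Define
\[
\lambda(G)=\max\bigl\{\kw(|H|,\|H\|,\delta(F)) : H\subseteq F\subseteq G,\ F\text{ admissible},\ |H|\ge3,\ \delta(F)\ge2\bigr\}.
\]
Every $2$-connected graph $G$ has a cycle of length at least $\lambda(G)$ (Section~\ref{sec:dense}). This leads to the following problem.

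\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Longest Cycle above Kopylov--Woodall}}\\
\emph{Input:} & A $2$-connected $n$-vertex graph $G$ and an integer $L$.\\
\emph{Parameter:} & $k=\max\{L-\lambda(G),0\}$.\\
\emph{Task:} & Find a cycle of length at least $L$, or report that there is none.
\end{tabular}}
\end{center}

\begin{theorem}\label{thm:main}
\textsc{Longest Cycle above Kopylov--Woodall} has an algorithm with running time $\fpt{k}$.
\end{theorem}

The algorithm is given neither $\lambda(G)$ nor the subgraphs attaining it. Taking $H=F=G$, we get tractability above the best guarantee that depends only on $n$, $m$ and $\delta(G)$.

\begin{corollary}
Whether a $2$-connected graph $G$ with $n$ vertices and $m$ edges has a cycle of length at least $\kw(n,m,\delta(G))+k$ is decidable in time $\fpt{k}$.
\end{corollary}

Taking $H=F$, we get tractability above Dirac's bound for a subgraph.

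\begin{corollary}\label{cor:sub}
Let $H$ be a subgraph of a $2$-connected graph $G$, where $G$ or $H$ is $3$-connected. Whether $G$ has a cycle of length at least $\min\{|H|,2\delta(H)\}+k$ is decidable in time $\fpt{k}$.
\end{corollary}

Adding a universal vertex makes a $2$-connected graph $3$-connected, so for paths the subgraph is unrestricted.

\begin{corollary}
Let $H$ be any subgraph of a $2$-connected graph $G$. Whether $G$ has a path with at least $\min\{|H|,2\delta(H)+1\}+k$ vertices is decidable in time $\fpt{k}$.
\end{corollary}

One would like to drop admissibility from the definition of $\lambda(G)$, since the resulting number is still a lower bound on the circumference. This is impossible unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given a $2$-connected graph $G$ and a $2$-connected subgraph $H$ with $|H|=2\delta(H)$, deciding whether $G$ has a cycle of length at least $2\delta(H)+1$ is NP-complete.
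\end{theorem}

As in~\cite{FGSS-EG}, the factor $2^{\Oh(k)}$ cannot be lowered to $2^{o(k)}$ under the Exponential Time Hypothesis, because $L=n$ is the Hamiltonian cycle problem. The $2$-connectivity of $G$ is needed by~\cite[Theorem~3]{FGSS-EG}.

\case{Relation to earlier work.}
The closest results are the algorithms above the degeneracy~\cite{FGLPSZ}, above Dirac's bound~\cite{FGSS-D} (see also~\cite{JKN}) and above $\mad(G)$~\cite{FGSS-EG}. The last two guarantees are incomparable. The number $\lambda(G)$ dominates both and can be twice as large as their maximum. For example, let $G$ consist of a $3$-connected $d$-regular induced subgraph on at least $2d$ vertices and of further vertices of degree at most $d/2$. Then $2\delta(G)\le\mad(G)=d$, while $\lambda(G)\ge2d$. Counting edges alone already gains a constant factor: the join $H$ of $K_t$ with $2t$ independent vertices has $\mad(H)<5t/3$ and $\kw(|H|,\|H\|,2)=2t$ for $t\ge3$.

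We use the main theorems of~\cite{FGSS-D,FGSS-EG} as subroutines, so we do not reprove them. The plan of locating a dense subgraph and color coding the few paths that leave it comes from~\cite{FGLPSZ,FGSS-EG}. Adding edges that do not affect the answer goes back to Bondy and Chv\'atal~\cite{BC} and Kopylov~\cite{Kopylov}, and path rotations to P\'osa~\cite{Posa}. The dense structures we meet are approximate versions of the extremal graphs in the stability theorems of~\cite{FKV,MaNing,MaYuan,Yuan}.

Kopylov's argument gives a still larger guarantee in terms of the orders of all cores of $G$ (Lemma~\ref{lem:kop}). Theorem~\ref{thm:hard} rules out tractability above it on $2$-connected graphs. We do not settle that question for $3$-connected graphs.

\section{Overview of the Proof}

Call a cycle \emph{long} if its length is at least $L$.

\case{Closing the graph.}
If two vertices lie in subgraphs whose minimum degrees sum to at least $L$, then joining them does not change the answer. After adding such edges, we use the convexity of $h$ in its last argument. Apart from cases covered by~\cite{FGSS-D,FGSS-EG}, two outcomes remain. One is an inseparable subgraph with at least $0.99L$ vertices and minimum degree $L/2-\Oh(k)$. The other is a clique of size $L-\delta(F)-\Oh(k)$ in an admissible subgraph $F$.

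\case{Frames.}
In~\cite{FGSS-EG} a long cycle is routed through one almost complete graph or one very unbalanced bipartite graph. We also need a balanced bipartite graph, two almost complete graphs, or a clique together with a bipartite graph. We call these structures \emph{frames}. If a frame has $L-\Oh(k)$ vertices and a long cycle exists, then some long cycle deviates from the frame only $\Oh(k)$ times. We can then compress the frame to $\Oh(k)$ vertices and solve the problem exactly.

\case{Constructing a frame.}
We add further edges, now without regard to the answer, until the problem becomes easy. If the enlarged graph has a long cycle, we remove the new edges one at a time and repair the cycle by rotations. A failed repair exhibits a frame in the original graph.

\section{Preliminaries}

Graphs are finite, simple and undirected. Throughout, $G$ is $2$-connected, $L\ge3$, and $r$ is a positive integer. To \emph{solve} $(G,L)$ is to find a long cycle or to report that none exists. Constructions take polynomial time unless another bound is given. Constants in $\Oh(\cdot)$ are absolute. We write $x\gg r$ for $x\ge Cr$, where the absolute constant $C$ is large enough for the argument at hand.

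The \emph{$d$-core} of a graph is its largest subgraph of minimum degree at least $d$, and may be empty. The graph $G\cl{X}$ arises from $G$ by making the vertices of $X$ a clique. On an oriented path $P$, the successor of $x$ is $x^+$, the subpath traversed from $x$ to $y$ is $xPy$, and $d_P(x)$ is the number of neighbors of $x$ in $V(P)$. A path \emph{between} two sets meets them only in its respective ends, and may be a single vertex. By Menger's theorem, there are three disjoint paths between any two disjoint subsets of size at least three of an inseparable set.

We need the following results. The first three are stated in their sources as decision results, but they also produce the cycle.

\begin{proposition}[\cite{FGSS-D}]\label{prop:two}
In any graph, a cycle of length at least $k$ through two given vertices can be found, if one exists, in time $\fpt{k}$. In particular, $(G,L)$ can be solved in time $\fpt{L}$.
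\end{proposition}

\begin{proposition}[\cite{FGSS-D}]\label{prop:dirac}
Given $B\subseteq V(G)$ and $k\ge0$ with $L=\min\{2\delta(G-B),n-|B|\}+k$, we can solve $(G,L)$ in time $\fpt{k+|B|}$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~2]{FGSS-EG}}]\label{prop:mad}
If $\mad(G)\ge L-r$, we can solve $(G,L)$ in time $\fpt{r}$.
\end{proposition}

\begin{proposition}[{\cite[Corollary~5]{FGSS-EG}}, iterated]\label{prop:cover}
Let $F$ be $3$-connected and let $k$ be an integer with $0<k\le\delta(F)/24$. We can find in $F$ a cycle of length at least $\min\{|F|,2\delta(F)+k\}$ or a vertex cover of size at most $\delta(F)+2k$.
\end{proposition}

\begin{proposition}[\cite{NSS}]\label{prop:hash}
For a set $X$ of size at most $n$, we can construct in time $\fpt{q}$ a family of maps $X\to\{1,\dots,q\}$ such that every subset of size at most $q$ is mapped injectively by one of them.
\end{proposition}

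The next two lemmas are constructive forms of arguments of P\'osa~\cite{Posa} and Kopylov~\cite{Kopylov}.

\begin{lemma}\label{lem:posa}
Let $P=v_1\cdots v_p$ be a path in $G$, and let $v_1v_i$ and $v_jv_p$ be edges with $i\le j$. We can find a cycle containing paths $v_xPv_1\,v_{x'}Pv_i$ and $v_jPv_{y'}\,v_pPv_y$, where $x<x'\le i$ and $j\le y'<y$, such that no neighbor of $v_1$ lies strictly between $v_x$ and $v_{x'}$ on $P$, and no neighbor of $v_p$ lies strictly between $v_{y'}$ and $v_y$.
\end{lemma}

\begin{proof}
Augment $v_iPv_j$ to two disjoint paths between $\{v_1,\dots,v_i\}$ and $\{v_j,\dots,v_p\}$. Their ends are $v_i$ and some $v_x$ in the first set, and $v_j$ and some $v_y$ in the second. Let $v_{x'}$ be the first neighbor of $v_1$ after $v_x$, and $v_{y'}$ the last neighbor of $v_p$ before $v_y$. The four paths form a cycle.
\end{proof}

\begin{lemma}\label{lem:closure}
Suppose that $u$ and $v$ lie in subgraphs $F_1$ and $F_2$ of $G$, respectively, with $\delta(F_1)+\delta(F_2)\ge L$. Then a long cycle of $G+uv$ can be turned into a long cycle of $G$.
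\end{lemma}

\begin{proof}
If the cycle uses $uv$, delete this edge and prolong the resulting path as far as possible, within $F_1$ at one end and within $F_2$ at the other. We get $P=v_1\cdots v_p$ with $p\ge L$ and $d_P(v_1)+d_P(v_p)\ge L$. If no neighbor of $v_p$ precedes a neighbor of $v_1$, then Lemma~\ref{lem:posa} gives a cycle through $v_1$, $v_p$ and all their neighbors on $P$. It is long, as at most one of these neighbors is common.

Otherwise choose edges $v_xv_p$ and $v_1v_y$ with $y-x$ positive and minimum, and take the cycle $v_1Pv_x\,v_pPv_y$. If $y=x+1$, it spans $P$. If not, it contains $v_p$, the neighbors of $v_p$ on $P$, and the predecessors of all but one of the neighbors of $v_1$ on $P$. These are at least $L$ distinct vertices.
\end{proof}

Applying Lemma~\ref{lem:closure} to all pairs of vertices of a subgraph gives the first part of the next statement. The second part follows from the first and Proposition~\ref{prop:dirac}.

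\begin{corollary}\label{cor:dirac}
For every subgraph $F$ of $G$ we can find a cycle of length at least $\min\{|F|,2\delta(F)\}$ in $G$. Given $B$ with $|B|\le r$ and $\delta(G-B)\ge L/2-r$, we can solve $(G,L)$ in time $\fpt{r}$.
\end{corollary}

Let $K$ be a clique with $|K|\ge2$. The \emph{runs} of a path or cycle are its components after deleting $K$. A path from $u$ to $v$ is \emph{rooted} if it contains $K$, with $u\notin K$ and $v\in K$. Its first run is the \emph{tail}. Apply Lemma~\ref{lem:posa} with $v_j$ the first vertex in $K$ and $v_i$ the last neighbor of $u$ with $i\le j$. This gives the following.

\begin{observation}\label{obs:tail}
From a rooted path with $\rho$ runs that starts in $u$, we can obtain a cycle containing $K$ in which one run contains $u$ and all neighbors of $u$ in the tail, and which has at least $\rho-2$ further runs.
\end{observation}

\begin{lemma}\label{lem:through}
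If $K$ is a clique with $|K|\ge L/2+1$, then a long cycle can be turned into a long cycle that contains $K$ and uses an edge inside $K$.
\end{lemma}

\begin{proof}
Once the cycle uses an edge inside $K$, the missing vertices of $K$ can be inserted there. Suppose that it uses none. It suffices to find a cycle with such an edge and at least $L/2-1$ vertices outside $K$.

If the cycle meets $K$ in $j\ge2$ vertices, replace the shortest of its $j$ runs by an edge. Let that run have $p_0$ vertices and the others $p$ in total. Then $p\ge p_0+j-2$, so $L\le j+p_0+p\le2p+2$. If $j\le1$, take two disjoint paths between $K$ and the cycle, one of them being the common vertex if $j=1$. Add the longer arc between their ends and an edge inside $K$.
\end{proof}

\section{Closing the Graph and Finding a Dense Subgraph}\label{sec:dense}

An induced subgraph $F$ is \emph{closed} if, whenever $d_1+d_2\ge L$, every vertex of its $d_1$-core is adjacent to every other vertex of its $d_2$-core. By Lemma~\ref{lem:closure}, we can close any induced subgraph by adding edges to $G$, and a long cycle of the new graph yields one of $G$. Adding edges preserves admissibility. Put $t=\lfloor(L-1)/2\rfloor$. The next lemma is Kopylov's disintegration argument.

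\begin{lemma}\label{lem:kop}
Let $F$ be closed and have no clique of size $L$. Let $K$ be the vertex set of its $(t+1)$-core. Put $a=L-|K|$ if $K\neq\emptyset$, and $a=t$ otherwise. Then $K$ is a clique, $1\le a\le t$, and $F[K]$ is the $(a+1)$-core of $F$. Every subgraph of $F$ with $s\ge L-a$ vertices has at most $h(s,L,a)$ edges.
\end{lemma}

\begin{proof}
The set $K$ is a clique since $2(t+1)\ge L$. If $K\ne\emptyset$, then $|K|\ge t+2$ and so $a\le t$. As $(a+1)+(|K|-1)=L$, a vertex of the $(a+1)$-core is then adjacent to all other vertices of $K$, and hence lies in $K$. For the last assertion, delete vertices of degree at most $a$ until $L-a$ vertices remain.
\end{proof}

This shows that $\lambda(G)$ is a guarantee. Let $H\subseteq F$, $d=\delta(F)$ and $L=\kw(|H|,\|H\|,d)$, and close the subgraph induced by $V(F)$. If no clique of size $L$ appears, then the $(a+1)$-core misses a vertex, so $a\ge d$. Now $\|H\|\le h(|H|,L,a)$ contradicts the definition of $\kw$.

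\begin{definition}
An induced subgraph $F_0$ of $G$ is \emph{$r$-rich} if it is inseparable, $|F_0|\ge0.99L$, $\delta(F_0)\ge L/2-r$, and at least $L-r$ vertices of $G$ have at least $0.48L$ neighbors in $F_0$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $L\gg k\ge1$ and $r=2000k$. Let $F$ be closed and admissible, and suppose that $\kw(|H|,\|H\|,d)\ge L-k$ for some $H\subseteq F$ and $2\le d\le\delta(F)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\mad(G)\ge L-r$ or $\delta(G)\ge L/2-r$;
\item[(ii)] $G$ has an $r$-rich subgraph;
\item[(iii)] $|F|\ge L-r$, and the $(t+1)$-core of $F$ is a clique $K$ with $|K|+\delta(F)\ge L-r$.
\end{itemize}
\end{lemma}

\begin{proof}
A clique of size $L$ gives (i), so let $K$ and $a$ be as in Lemma~\ref{lem:kop}. Put $s=|H|$, $m=\|H\|$, $\ell=L-k$ and $t'=\lfloor(\ell-1)/2\rfloor$. Note that $s\ge\ell$.

Suppose that $a\le d+10k$. If $K\ne\emptyset$, then (iii) holds. Otherwise $a=t$ and $\delta(F)\ge L/2-11k$. Then (i) holds if $F=G$, and $F$ is $r$-rich if it is inseparable. So assume that $a>d+10k$, and hence $d\le t'$.

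\begin{claim}
We have $a>t'-6k$.
\end{claim}

\begin{proof}
Let $\psi(x)=h(s,\ell,x)$. We have $h(s,i+1,x)-h(s,i,x)=i-2x$. Therefore $\kw(s,m,d)\ge\ell$ implies $m>\psi(d)$ and $m>\psi(t')$, while Lemma~\ref{lem:kop} gives $m\le h(s,L,a)\le\psi(a)+kL$. Also
\[
\psi(y)-\psi(x)=(y-x)\sigma(x,y),\qquad\text{where }\sigma(x,y)=s-2\ell+\tfrac12+\tfrac32(x+y).
\]
From $\psi(a)-\psi(d)>-kL$ and $a-d>10k$ we get $\sigma(d,a)>-L/10$. Thus $\sigma(a,t')>\frac32(t'-d)-L/10$. From $s\ge\ell$ and $a\ge d$ we get $\sigma(a,t')\ge\frac32(t'+d)-\ell$. Adding these inequalities gives $2\sigma(a,t')>3t'-\ell-L/10\ge L/3$. The claim follows, because $(t'-a)\sigma(a,t')=\psi(t')-\psi(a)<kL$.
\end{proof}

Put $D=L-a$, so that $L/2<D\le t'+9k$. By Lemma~\ref{lem:kop}, $F$ is $D$-degenerate, that is, each of its subgraphs has a vertex of degree at most $D$. For a graph $X$ let
\[
\phi(X)=D|X|-\binom{D+1}{2}-\|X\|.
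\]
Then $\phi(X)\ge0$ if $X$ is $D$-degenerate and $|X|\ge D$. Deleting a vertex of degree $j$ lowers $\phi$ by $D-j$. Since $m>\psi(t')\ge t's-\binom{t'+1}{2}$, we have $\phi(H)\le9ks$. If $9ks\ge L^2/10$, then $2m/s\ge2t'-L^2/(4s)\ge L-26k$, and (i) holds. So assume that $\phi(H)<L^2/10$.

Delete vertices of degree at most $D-r$ from $H$ as long as possible. Each deletion lowers $\phi$ by at least $r$, so fewer than $s/200$ vertices are deleted. The remaining graph $H_0$ has $|H_0|\ge0.995s\ge0.99L$ and $\delta(H_0)>D-r$.

The graph $H_0$ is $3$-connected. Otherwise it is the union of subgraphs $H_1$ and $H_2$ that share at most two vertices and have more than $D-r$ vertices each. Adding $r$ isolated vertices to $H_i$ shows that $\phi(H_i)\ge-rD$. This gives the contradiction
\[
\phi(H)\ge\phi(H_0)\ge\phi(H_1)+\phi(H_2)+\binom{D+1}{2}-2D\ge \frac{L^2}{8}-\Oh(kL)>\frac{L^2}{10}.
\]

If $|H_0|\ge L$, then $V(H_0)$ clearly induces an $r$-rich subgraph. Otherwise $s<1.01L$ and $s-|H_0|<0.01L$. Fewer than $1000k$ vertices have degree below $0.49L$ in $H$, since deleting that many would lower $\phi$ by at least $10kL>9ks$. All other vertices of $H$ have at least $0.48L$ neighbors in $H_0$, so (ii) holds again.
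\end{proof}

\section{Routing Long Cycles through a Frame}

\begin{definition}
A \emph{round part} is a set $Q\subseteq V(G)$, all of whose pairs are called \emph{free}. A \emph{bipartite part} is a set $Q$ partitioned into halves $A$ and $B$ of equal size, and its \emph{free} pairs are those with one vertex in each half. In both cases we require that every vertex lies in at most $|Q|/5$ free pairs that are not edges of $G$. A \emph{frame} is one of the following:
\begin{itemize}
\item[(F1)] a single part;
\item[(F2)] two disjoint round parts with three disjoint paths between them;
\item[(F3)] a bipartite part $A\cup B$ and a disjoint round part completely joined to $A$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:frame}
Given a frame whose parts have at least $L-r$ vertices in total, we can solve $(G,L)$ in time $\fpt{r}$.
\end{lemma}

\begin{proof}
A part of size $\Oh(r)$ can be discarded at the cost of multiplying $r$ by a constant, and this happens at most twice. If $L=\Oh(r)$, we use Proposition~\ref{prop:two}. So assume that $L\gg r$ and that $|Q|\gg r$ for each part $Q$. Let $T$ be the union of the parts and $g=L-|T|\le r$. Let $G^+$ be $G$ with all free pairs added as edges. The \emph{classes} are the round parts and the halves $A,B$. If there is no bipartite part, put $A=B=\emptyset$.

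An \emph{ear} is a path of $G$ with distinct ends in $T$ and no inner vertex in $T$, other than a single free pair. Its \emph{type} is the pair of classes containing its ends. It is \emph{crossing} if its ends are in different parts. For a family $\Phi$ of internally disjoint ears, let $p(\Phi)$ be the number of inner vertices. Let $\beta(\Phi)$ be the number of ends in $A$ minus the number of ends in $B$, summed over the ears. The \emph{gain} of $\Phi$ is
\[
\gamma(\Phi)=p(\Phi)-|\beta(\Phi)|/2.
\]
Gain is superadditive on disjoint families, and $\gamma(\Phi)\ge p(\Phi)-|\Phi|$.

For a cycle $C$ of $G^+$, viewed also as a vertex set, put $\gamma(C)=|C\setminus T|-\bigl||C\cap A|-|C\cap B|\bigr|$. If $|C\cap T|\ge2$, then $C$ consists of free pairs and ears. Counting edge ends in $A$ and in $B$ shows that $\gamma(C)$ is the gain of its ears. As $|A|=|B|$, every cycle satisfies
\begin{equation}\label{eq:gain}
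|T|+\gamma(C)-|C|=\sum_{Q\text{ round}}|Q\setminus C|+2\min\{|A\setminus C|,|B\setminus C|\}.
\end{equation}
Call $C$ \emph{anchored} if it uses a free pair of each part. By inserting vertices at these pairs, we can \emph{expand} an anchored cycle, keeping its ears, until the right side of~\eqref{eq:gain} vanishes.

A family of internally disjoint ears is \emph{closable} if its union is a disjoint union of paths and, when there are two parts, the number of crossing ears is even and some component of the union has its ends in different parts.

\begin{claim}\label{cl:realize}
A closable family of $\Oh(r)$ ears with gain at least $g$ yields a long cycle of $G$.
\end{claim}

\begin{proof}
Order and orient the components cyclically so that each ends in the part where the next begins. Join consecutive components by paths of two or three free pairs through unused vertices. (If the family is empty, take a $4$-cycle of free pairs.) Expanding this anchored cycle gives a cycle of $G^+$ of length at least $|T|+g=L$ that misses only $\Oh(r)$ vertices of $T$.

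Orient the cycle, and suppose that it uses a free pair $uu^+\notin E(G)$ of a part $Q$. The class of $u^+$ has at least $|Q|/2-\Oh(r)$ vertices $x$ for which $xx^+$ is a free pair on the cycle. All but at most $2|Q|/5+2$ of them satisfy $ux,u^+x^+\in E(G)$. For one such $x$, replace $uu^+$ and $xx^+$ by $ux$ and $u^+x^+$. This keeps the vertices and the ears and reduces the number of non-edges. Repeat until none is left.
\end{proof}

\begin{claim}\label{cl:trim}
There is an absolute constant $c$ with the following property. For all families of ears $\Phi_0\subseteq\Phi$ there is $\Psi$ with $\Phi_0\subseteq\Psi\subseteq\Phi$ such that $|\Psi|\le c(|\Phi_0|+r)$, $\gamma(\Psi)\ge\min\{\gamma(\Phi),r+1\}$, and $\Phi\setminus\Psi$ has an even number of crossing ears.
\end{claim}

\begin{proof}
Split $\Phi\setminus\Phi_0$ into \emph{bundles} of ears of equal type, with four ears in a bundle if each has $|\beta|=1$ and two otherwise. Move the $\Oh(1)$ leftover ears to $\Phi_0$. Each bundle has $\beta\in\{-4,0,4\}$. Merge bundles with $\beta=4$ and $\beta=-4$ in pairs. By symmetry, assume that only the values $0$ and $4$ remain. Each bundle has at most eight ears, an even number of them crossing, and an integer gain. Call it \emph{poor} if its gain is not positive.

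As long as possible, delete from $\Phi$ a poor bundle that has $\beta=0$, or that has $\beta=4$ while $\beta(\Phi)\ge4$. Neither step decreases $\gamma(\Phi)$. If a poor bundle survives, then $\beta(\Phi)<4$, so at most $|\Phi_0|/2+1$ bundles have $\beta=4$. Move the surviving poor bundles to $\Phi_0$. Every remaining bundle has gain at least $1$. Let $\Psi$ consist of $\Phi_0$ and $|\Phi_0|+r+1$ bundles, or all bundles if there are fewer.
\end{proof}

\begin{claim}\label{cl:exists}
If $G^+$ has a long cycle $C$, then there is a closable family of $\Oh(r)$ ears with gain at least $g$.
\end{claim}

\begin{proof}
By~\eqref{eq:gain}, $\gamma(C)\ge g$.

\case{Case 1.} $|C\cap Q|\ge|Q|/4$ for each part $Q$. Let $\Phi$ be the family of ears of $C$. An even number of them are crossing.

Suppose that more than $3c(1+r)$ crossing ears have the same type, and let $R$ be one of them with fewest vertices. Apply Claim~\ref{cl:trim} with $\Phi_0=\{R\}$. Each ear meets at most two others, so some $R'\in\Phi$ of this type is disjoint from all ears of $\Psi$. Replacing $R$ by $R'$ does not decrease the gain, and it makes $\Psi$ closable.

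Otherwise there are $\Oh(r)$ crossing ears, and we apply Claim~\ref{cl:trim} with all of them as $\Phi_0$. Each part contains a vertex of $C$ that lies on no ear of $\Psi$, so the union of $\Psi$ is a disjoint union of paths. If there are two parts, walk along $C$ between two such vertices in different parts. The walk can change parts only inside components of this union, so one component has its ends in different parts.

\case{Case 2.} $|C\cap Q|<|Q|/4$ for some part $Q$. Then $\gamma(C)\ge g+|Q|/2$ by~\eqref{eq:gain}.

First let the frame be of kind (F2), with parts $Q_1,Q_2$. If $g\le0$, two disjoint paths between the parts form the required family. Otherwise $|C\setminus T|=\gamma(C)\ge6g>0$. Take two disjoint paths between $Q_1$ and $C$, an arc of $C$ between their ends with at least $3g$ vertices outside $T$, and a free pair of $Q_1$. Inserting the rest of $Q_1$ gives a cycle $C_1\supseteq Q_1$ that uses a free pair of $Q_1$. By (F2) there are three disjoint paths between $Q_2$ and $C_1$, and their ends cut $C_1$ into three arcs. Some two arcs together contain a free pair of $Q_1$ and at least $g$ vertices outside $T$. Close them into a cycle by two of the paths and a free pair of $Q_2$. The expansion of this cycle is long and falls under Case~1.

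Now let the frame be of kind (F1) or (F3). We first find $\Oh(r)$ ears of gain at least $g+1$ whose union is a disjoint union of paths. If $|C\cap T|>2cr$, then Claim~\ref{cl:trim} with $\Phi_0=\emptyset$ selects them among the ears of $C$. Otherwise take two disjoint paths between $T$ and $C$ and the longer arc between their ends. They form a path with ends in $T$ that has at least $L/2$ vertices, only $\Oh(r)$ of them in $T$. Its ears have gain at least $L/2-\Oh(r)\ge g+1$. For (F1) we are done. For (F3), add one or two disjoint edges between $A$ and the round part that avoid the family, so that the number of crossing ears becomes even. This lowers the gain by at most $1$.
\end{proof}

We now describe the algorithm. Let $q=\Oh(r)$, $q\ge2$, bound the number of ends of the ears in Claim~\ref{cl:exists}. For each map $f\colon T\to\{1,\dots,q\}$ given by Proposition~\ref{prop:hash}, form a graph $G_f$ as follows. Replace each class by $2q$ new vertices numbered $1,\dots,2q$, and send $v\in T$ to the vertex $f(v)$ of its class. Keep the images of all edges except loops, and add all free pairs of the new parts. Let $T'$ be the union of the new parts. Search $G_f$ for an anchored cycle of length at least $|T'|+g$. To do so, try all choices of one free pair in each part, subdivide them, and apply Proposition~\ref{prop:two}. The total time is $\fpt{r}$.

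If $G$ has a long cycle, then some $f$ is injective on the ends of the family from Claim~\ref{cl:exists}. The image of the family is closable and has the same gain. Joining and expanding it as in Claim~\ref{cl:realize} shows that the search succeeds.

Conversely, let the search return a cycle. Its $\Oh(r)$ ears have gain at least $g$ by~\eqref{eq:gain}, and they form a closable family because the cycle is anchored. Each of them is the image of an ear of $G$ with the same type and inner vertices. Passing to these ears can only split components at vertices of $T'$, which preserves closability. Claim~\ref{cl:realize} now gives a long cycle of $G$.
\end{proof}

\section{Constructing Frames}

In this section we solve the problem in outcomes (ii) and (iii) of Lemma~\ref{lem:dense}. We begin with four tools.

\begin{lemma}\label{lem:clean}
Let $b\gg r$, and let $Y,S$ be disjoint sets with $|Y|\le b+r$ and $|S|\ge b-r$. Suppose that every vertex of $S$ has at least $0.9b$ neighbors in $Y$, and all but at most $b/10$ of them have at least $b-r$. Then we can find a bipartite part with halves $A\subseteq Y$ and $B\subseteq S$ of size at least $b-\Oh(r)$.
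\end{lemma}

\begin{proof}
Shrink $S$ to $\lceil b-r\rceil$ vertices. Those with at least $b-r$ neighbors in $Y$ are incident with at most $2rb$ non-edges to $Y$. So at most $20r$ vertices of $Y$ miss more than $b/10$ of them. Delete these vertices and trim the larger side. Every remaining vertex misses at most $b/5$ vertices of the other side.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $F_1,F_2$ be disjoint subgraphs of $G$ whose union is inseparable, with $\delta(F_i)\ge d_i\gg r$ and $d_1+d_2\ge L-r$. Given them, we can solve $(G,L)$ in time $\fpt{r}$.
\end{lemma}

\begin{proof}
Take a block $D_i$ of $F_i$ that contains at most one cut-vertex of $F_i$, and let $Q_i$ be the set of its other vertices. Then $\delta(D_i[Q_i])\ge d_i-1$ and $|Q_i|\ge d_i$. If $|Q_i|\le1.2d_i$ for both $i$, then $Q_1,Q_2$ form a frame of kind (F2), and Lemma~\ref{lem:frame} applies.

Otherwise we find a long cycle. If $|Q_i|\le1.8d_i$, then any two vertices of $G[Q_i]$ are joined by a Hamiltonian path, by Ore's theorem~\cite{Ore}, whose proof is constructive. If $|Q_i|>1.8d_i$, then Corollary~\ref{cor:dirac} gives a cycle of length at least $1.8d_i$ in $D_i$, and we redefine $Q_i$ as its vertex set. Take three disjoint paths between $Q_1$ and $Q_2$. Complete each pair of them to a cycle, using in $Q_i$ either a Hamiltonian path or the arc through the end of the third path. Such an arc covers two thirds of its cycle on average. Hence the three cycles have average length at least $d_1+d_2+0.2\min\{d_1,d_2\}\ge L$.
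\end{proof}

\begin{lemma}\label{lem:minor}
Let $F$ be an induced subgraph of $G$ with $|F|\ge L-r$, where $L\gg r$. In time $\fpt{r}$ we can either conclude that $G$ has no long cycle, or find a minor $J\supseteq F$ of $G$ with $|J|=\max\{|F|,L\}$ and a long cycle of $J\cl{F}$. If $F$ is $2$-connected, then so is $J$.
\end{lemma}

\begin{proof}
If $|F|\ge L$, take $J=F$. Otherwise solve $(G\cl{F},L)$ by Proposition~\ref{prop:mad}. If there is a long cycle, we may assume by Lemma~\ref{lem:through} that it contains $V(F)$. Add to $F$ the runs of this cycle, with the edges attaching them. The added vertices have degree two. Suppress them one at a time until $L$ vertices remain.
\end{proof}

Since $J$ is a minor of $G$, a long cycle of $J$ gives one of $G$.

The last tool concerns rotations. Let $P$ be a path from $u$ to $v$ with at least three vertices in any graph. Let $Z\subseteq V(P)\setminus\{v\}$ be such that $v$ is adjacent to all other vertices of $P$ outside $Z$. The \emph{runs} are now the components of $P[Z]$. A \emph{gap} consists of the last vertex of a run and the first vertex of the next. If there are $\rho$ runs, then there are $\rho-1$ gaps, and each vertex is in at most two of them. Put
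\[
S=\{w\in V(P): w^+\text{ is adjacent to }u\},\qquad P_w=wPu\,w^+Pv\quad\text{for }w\in S.
\]
Thus $u\in S$, $P_u=P$ and $|S|=d_P(u)$. Suppose that some $w\in S$ has a neighbor $x\in V(P)$ whose predecessor $y$ on $P_w$ is not in $Z$. Then $P_w-xy+wx+yv$ is a cycle spanning $P$. If this does not happen, we call $P$ \emph{stuck}.

\begin{lemma}\label{lem:stuck}
Let $P$ be stuck and have $\rho$ runs, and let $e=|Z|-\rho$ be the number of edges in its runs. Then $S\subseteq Z$, and the following hold.
\begin{itemize}
\item[(a)] Every vertex of $P$ with a neighbor in $S$ is next to a vertex of $Z$ along $P$. In particular, at most $2e$ such vertices lie in $Z$ and at most $2\rho$ lie outside $Z$.
\item[(b)] If $w,w'\in S$ form a gap, then $e\le2|Z\setminus S|+2|Z|-d_P(w)-d_P(w')$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion and (a) are immediate from the definition. For (b), let $w$ precede $w'$. Exactly $|Z|$ vertices have their predecessor on $P_w$ in $Z$, and they include all neighbors of $w$ on $P$. So $|Z|-d_P(w)$ of them are not adjacent to $w$.

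Let $zz^+$ be an edge of a run after $w$. The predecessor of $z^+$ on $P_w$ is $z\in Z$. If $z^+\in S$, then $z^+$ is not adjacent to $w$, because the predecessor of $w$ on $P_{z^+}$ is $w^+\notin Z$. Hence there are at most $|Z\setminus S|+|Z|-d_P(w)$ such edges.

Now let $zz^+$ be an edge of a run before $w'$. The predecessor of $z$ on $P_{w'}$ is $z^+\in Z$. If $z\in S$, then $z$ is not adjacent to $w'$, because $w'$ has the same predecessor on $P_z$ as on $P$, and that vertex is not in $Z$. Hence there are at most $|Z\setminus S|+|Z|-d_P(w')$ such edges.
\end{proof}

We can now handle outcome (ii).

\begin{lemma}\label{lem:rich}
Given an $r$-rich subgraph $F_0$, we can solve $(G,L)$ in time $\fpt{r}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:two} we may assume that $L\gg r$. By Lemma~\ref{lem:frame} we may stop as soon as we have a frame with at least $L-\Oh(r)$ vertices.

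\case{Case 1.} $|F_0|\ge L$. By Corollary~\ref{cor:dirac} we may assume that $\delta(F_0)<L/2$. If deleting at most two vertices disconnects $F_0$, apply Lemma~\ref{lem:pair} to two of the components. Otherwise Proposition~\ref{prop:cover} with $k=2r$ gives a long cycle or a vertex cover $Y$ of $F_0$ with $|Y|\le L/2+4r$. In the latter case, Lemma~\ref{lem:clean} applied to $Y$ and $V(F_0)\setminus Y$ with $b=L/2$ gives a frame.

\case{Case 2.} $|F_0|<L$. Add vertices with at least $0.48L$ neighbors in $F_0$ to obtain an induced subgraph $F\supseteq F_0$ with $L-r\le|F|\le L$. It is inseparable and $\delta(F)\ge0.48L$. Apply Lemma~\ref{lem:minor}, which settles the problem or gives $J$ with $|J|=L$ and a Hamiltonian cycle of $J\cl{F}$.

The graph $J\cl{F}$ arises from $J\cl{F_0}$ by repeatedly joining two vertices with degree sum at least $L$: first the pairs meeting $F_0$, then the others. So the Bondy--Chv\'atal argument~\cite{BC} produces a Hamiltonian cycle of $J\cl{F_0}$.

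Now remove the edges not in $J$ one at a time, keeping a Hamiltonian cycle of the current graph. If the removed edge $uv$ is on the cycle, we are left with a Hamiltonian path $P$ from $u$ to $v$, where $u,v\in V(F_0)$. Let $Z$ be the set of vertices distinct from and nonadjacent to $v$. If $P$ is not stuck, we get a new Hamiltonian cycle and continue. Suppose that $P$ is stuck, and put $S'=S\cap V(F)$. Then
\[
L/2-r\le|S|\le|Z|\le L/2+r,\qquad |Z\setminus S|\le2r,\qquad|Z\setminus S'|\le3r.
\]

Suppose that $\rho\le6r+1$. Let $Q$ be the set of vertices of $F$ outside $Z$ that have no neighbor in $S$. By Lemma~\ref{lem:stuck}(a), both $S'$ and $Q$ have size $L/2\pm\Oh(r)$, and together they miss $\Oh(r)$ vertices of $F$. There are no edges between them, so each induces a subgraph of $F$ with minimum degree at least $0.48L-\Oh(r)$. They form a frame of kind (F2).

Suppose that $\rho>6r+1$. Then some gap lies in $S'$, and Lemma~\ref{lem:stuck}(b) gives $e\le0.04L+6r$. Hence $\rho\ge0.4L$. At most $0.01L+2r$ vertices of $Z$ are outside $S\cap V(F_0)$, so some gap lies in $S\cap V(F_0)$. A second use of Lemma~\ref{lem:stuck}(b) gives $e\le8r$. By Lemma~\ref{lem:stuck}(a), each vertex of $S'$ has at most $16r$ neighbors in $Z$. Lemma~\ref{lem:clean} applied to $V(F)\setminus Z$ and $S'$ with $b=L/2$ gives a frame.
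\end{proof}

For outcome (iii) we first treat a situation in which the clique can be shrunk.

\begin{lemma}\label{lem:shrink}
Let $K$ be a clique of $G$ with $|K|\ge L/2+1$ and $a=L-|K|\gg r$. Let $V(G)\setminus K$ be partitioned into $B$ and $X$, where $|B|\le r$ and $\delta(G[X])\ge a-r$. Given these sets, we can solve $(G,L)$ in time $\fpt{r}$.
\end{lemma}

\begin{proof}
Suppose that there is a long cycle. By Lemma~\ref{lem:through}, there is one containing $K$. Choose such a cycle with the least number $\rho$ of runs. We claim that $\rho\le r+1$.

Assume that $\rho\ge r+2$. Some run avoids $B$. Delete an edge of the cycle to get a rooted path with this run as its tail, and prolong the tail within $X$ as far as possible. The resulting path $P$ from $u$ to $v$ has $\rho$ runs, and they contain at least $a-r$ neighbors of $u$.

If all these neighbors are in the tail, take the cycle from Observation~\ref{obs:tail}. Keep the run of $u$ and $r$ further runs, and replace the others by edges inside $K$. This is a long cycle with $r+1$ runs, a contradiction.

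Otherwise choose another run containing a neighbor of $u$, if possible one that starts with such a neighbor. Let $w$ be the first neighbor of $u$ in this run, and let $y\in K$ precede the run. The cycle $uPy\,vPw$ contains $K$ and has $\rho-1$ runs. If $w=y^+$, it spans $P$. If not, it contains $a-r$ neighbors of $u$ outside $K$ and the first vertices of $\rho-2\ge r$ runs of $P$, which are not neighbors of $u$. In both cases it is long. This contradiction proves the claim.

For each map $f\colon K\to\{1,\dots,2r+2\}$ given by Proposition~\ref{prop:hash}, form $G_f$ as follows. Replace $K$ by a clique $K'=\{1,\dots,a+2\}$, and replace each edge $xy$ with $x\notin K$ and $y\in K$ by $xf(y)$. Delete the components of $G-K$ that now have only one neighbor in $K'$. Then $G_f$ is $2$-connected and $\delta(G_f-B)\ge a-r$. So Corollary~\ref{cor:dirac} solves $(G_f,2a+2)$ in time $\fpt{r}$.

If $G$ has a long cycle, then some $f$ is injective on the vertices at which the runs of the cycle chosen above attach to $K$. These runs and $K'$ give a cycle of length at least $2a+2$ in $G_f$. Conversely, by Lemma~\ref{lem:through} we may assume that such a cycle in $G_f$ uses an edge inside $K'$. Its runs, with their attaching edges, then form disjoint paths covering at least $a$ vertices outside $K'$. Taking preimages of the attaching edges gives disjoint paths in $G$ with ends in $K$, which we join through $K$ into a long cycle.
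\end{proof}

\begin{lemma}\label{lem:clique}
Let $F$ be an admissible induced subgraph of $G$ with $|F|\ge L-r$, and let $K$ be a clique of $F$ with $|K|+\delta(F)\ge L-r$. Given $F$ and $K$, we can solve $(G,L)$ in time $\fpt{r}$.
\end{lemma}

\begin{proof}
Put $a=L-|K|$, so that $\delta(F)\ge a-r$. If $a=\Oh(r)$, use Proposition~\ref{prop:mad}. So let $a\gg r$. If $|K|<L/2+1$, then $\delta(F)\ge L/2-r-1$. In this case either $F=G$ and Corollary~\ref{cor:dirac} applies, or $F$ is $(r+1)$-rich and Lemma~\ref{lem:rich} applies. So let $|K|\ge L/2+1$. Call a vertex of $F-K$ \emph{heavy} if it has at least $6r$ neighbors in $K$.

\case{Case 1.} $F$ is not $2$-connected, or there are at most $r$ heavy vertices. Then $F-K$ has a nonempty subgraph of minimum degree at least $a-8r$. In the first situation, delete at most one vertex of $F$ and take a component avoiding $K$. In the second, delete the heavy vertices from $F-K$. If $F$ is inseparable, apply Lemma~\ref{lem:pair} to this subgraph and $K$. If $F=G$, apply Lemma~\ref{lem:shrink} with the heavy vertices as $B$.

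\case{Case 2.} $F$ is $2$-connected and has heavy vertices $x_1,\dots,x_{r+1}$. Put $K_i=K\cup\{x_1,\dots,x_i\}$. Apply Lemma~\ref{lem:minor}, which settles the problem or gives a $2$-connected graph $J$ and a long cycle of $J\cl{F}$. Since $(|K_{r+1}|-1)+\delta(F)\ge L$, Lemma~\ref{lem:closure} applies in $J\cl{K_{r+1}}$ to all pairs between $K_{r+1}$ and $V(F)$. Once these are edges, it applies to all pairs in $V(F)$. Hence we obtain a long cycle of $J\cl{K_{r+1}}$.

For $i=r+1,\dots,1$, remove the added edges between $x_i$ and $K'=K_{i-1}$ one at a time. We show that after each removal we either find a long cycle of the current graph and continue, or find a frame of $G$ with at least $L-\Oh(r)$ vertices and finish by Lemma~\ref{lem:frame}.

If the removed edge is on our cycle, we are left with a path from $x_i$ to a vertex of $K'$. Append the missing vertices of $K'$. This gives a path $P$ from $u=x_i$ to some $v$ that has at least $L$ vertices and is rooted with respect to $K'$. Let $Z=V(P)\setminus K'$. Whenever $P$ is not stuck, we get a long cycle, so assume that it is stuck. The neighbors of $x_i$ in $K$ have their predecessors in $Z$, so $\rho\ge6r$.

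While some $w\in S$ has a neighbor outside $P$, replace $P$ by $P_w$ prolonged by this neighbor, and update $u$, $Z$ and $S$. The number of runs does not change, since $u,w\in Z$. Such a step is possible only if $|J|>L$, in which case $V(J)=V(F)$. So we always have $u\in V(F)$. We end with a stuck path that contains all neighbors of $S$, and $|S|\ge a-r$.

\begin{claim}
We find a long cycle, or $|Z|\le a$ and $|Z\setminus S|\le r$.
\end{claim}

\begin{proof}
If $S$ lies in the tail, then Observation~\ref{obs:tail} gives a cycle of length at least $|K'|+|S|+\rho-2\ge L$. Otherwise choose $w\in S$ outside the tail, as close as possible to the start of its run. Let $y\in K'$ precede this run, and put $I=V(y^+Pw)$. The cycle $uPy\,vPw^+$ contains all of $P$ except $I$. If it is not long, then $|Z\setminus I|\le a-1$. As $I\cap S=\{w\}$, at most $r$ vertices of $Z\setminus I$ are outside $S$. There are $\rho-2>r$ runs besides the tail and the run of $w$, so one of them starts in $S$. Hence $I=\{w\}$, and both bounds follow.
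\end{proof}

Assume these bounds, and put $S'=S\cap V(F)$. Since $|Z\setminus S'|\le2r$ and $\rho-1>4r$, some gap lies in $S'$. Lemma~\ref{lem:stuck}(b) gives $e\le2r+2a-2(a-r)=4r$. Let $Y$ be the set of ends of the $\rho$ components of $P[K']$. By Lemma~\ref{lem:stuck}(a), a vertex of $S'$ has at most $8r$ neighbors outside $Y$. As $|K'\setminus K|\le r$, it has at least $a-10r$ neighbors in $Y\cap K$ in the graph $F$.

It remains to bound $|Y|$. Let $\mu$ components of $P[K']$ have an edge, so that $|Y|\le a+\mu$. Let $xx^+$ be an edge of the first of these components, if there is any. If a later one starts with a neighbor $y$ of $u$, then the cycle $uPx\,vPy^+\,x^+Py$ spans $P$ and is long. Otherwise each later one is preceded by a vertex of $Z\setminus S$, so $\mu\le r+1$.

Now Lemma~\ref{lem:clean} with $b=a$ gives a bipartite part with $A\subseteq Y\cap K$ and $B\subseteq S'$. Together with the round part $K\setminus A$, it forms a frame with $|K|+|B|\ge L-\Oh(r)$ vertices.
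\end{proof}

\section{Proofs of the Main Results}

\noindent\textbf{Theorem~\ref{thm:main}.} \emph{\textsc{Longest Cycle above Kopylov--Woodall} has an algorithm with running time $\fpt{k}$.}

\begin{proof}
We may assume that $3\le L\le n$. We first restrict the subgraphs that must be examined. For distinct vertices $x,y,z$, let $U$ be the set of vertices that cannot be separated from any of $x,y,z$ by deleting at most two other vertices. The set $U$ is inseparable, because one of $x,y,z$ survives any such deletion. It contains every inseparable set that includes $x,y,z$. The \emph{candidates} of $G$ are $G$ itself and all nonempty cores of the graphs $G[U]$. They are admissible and can be listed in polynomial time. Every inseparable subgraph $F$ with $\delta(F)\ge2$ lies in an inseparable candidate of minimum degree at least $\delta(F)$. Consequently, the maximum defining $\lambda(G)$ is attained with $F$ a candidate. Also, if $L\gg r$ and a graph has an $r$-rich subgraph, then one of its candidates is $r$-rich.

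For each candidate $F$, close $F$ by adding edges to $G$, and call the resulting graph $G_F$. Compute the least integer $r\ge1$ such that $L\le r$, or some pair $(G_F,F)$ satisfies one of (i)--(iii) in Lemma~\ref{lem:dense}, where (ii) is tested on the candidates of $G_F$. This takes polynomial time. By Lemma~\ref{lem:dense}, $r=\Oh(k+1)$.

If $L\le r$, apply Proposition~\ref{prop:two}. Otherwise solve $(G_F,L)$ in time $\fpt{r}$, by Proposition~\ref{prop:mad} or Corollary~\ref{cor:dirac} in case (i), by Lemma~\ref{lem:rich} in case (ii), and by Lemma~\ref{lem:clique} in case (iii). If $G_F$ has no long cycle, neither has $G$. If it has one, Lemma~\ref{lem:closure} turns it into a long cycle of $G$.
\end{proof}

Finally, we show that admissibility cannot be dropped. The hard instances contain two cliques that are linked by only two disjoint paths, where (F2) asks for three.

\medskip
\noindent\textbf{Theorem~\ref{thm:hard}.} \emph{Given a $2$-connected graph $G$ and a $2$-connected subgraph $H$ with $|H|=2\delta(H)$, deciding whether $G$ has a cycle of length at least $2\delta(H)+1$ is NP-complete.}

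\begin{proof}
Membership in NP is clear. We reduce from the Hamiltonian path problem. Let $R$ be a graph on $N\ge3$ vertices. Form $G$ from the disjoint union of $R$ and two cliques of size $N-1$ by adding two vertices $x,y$ adjacent to all the others. Then $G$ and $H=G-V(R)$ are $2$-connected, $|H|=2N$ and $\delta(H)=N$.

A Hamiltonian path of $R$, one of the cliques, and $x,y$ give a cycle of length $2N+1$. Conversely, deleting $x$ and $y$ from a cycle of length at least $2N+1$ leaves at most two paths with at least $2N-1$ vertices in total. One of them has at least $N$ vertices, so it is a Hamiltonian path of $R$.
\end{proof}

\end{document}
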